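\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}

\title[Center foliations and invariance]{Partially hyperbolic diffeomorphisms with a center foliation and no invariant one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that integrability of the center bundle implies neither dynamical coherence nor the existence of an invariant center foliation. We build a $C^1$-open set of partially hyperbolic diffeomorphisms of $\TT^4\times S^3$ which are not dynamically coherent, although $E^{cs}$ and $E^{cu}$ are tangent to foliations and $E^c$ is tangent to a fibration with compact fibers. Their products with a strong Anosov automorphism have a center foliation, and no invariant one. The same construction gives diffeomorphisms with two invariant center fibrations whose quotient dynamics are not conjugate. This answers two questions left open by Bohnet and Bonatti.
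\end{abstract}
\maketitle

\section{Introduction}

The topological theory of an Anosov diffeomorphism rests on its stable and unstable foliations. They exist, they are unique, and therefore they are invariant. For a partially hyperbolic diffeomorphism one would like to have, in addition, a foliation tangent to the center bundle, and to study the dynamics induced on its leaves.

Recall that a diffeomorphism $f$ of a closed manifold $M$ is \emph{partially hyperbolic} if it preserves a dominated splitting
$$TM=E^s\oplus E^c\oplus E^u$$
into non-trivial bundles, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. Domination is meant in the usual pointwise sense. A \emph{center foliation} is a foliation tangent to $E^c$. One says that $f$ is \emph{dynamically coherent} if $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$ are tangent to $f$-invariant foliations. We refer to \cite{BW} for the related notions of integrability.

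Dynamical coherence can fail. The Frobenius condition may be violated \cite{Sm,W}, or integral curves of a one-dimensional center bundle may merge \cite{HHU}; see \cite{BGHP} for further examples. In \cite{W} and \cite{HHU} the center bundle is tangent to no foliation at all. One may thus hope that existence is the only difficulty, and that an integrable center bundle is always tangent to an invariant foliation. Bohnet and Bonatti record this as an open problem in the introduction of \cite{BB}.

The most favorable case is that of a \emph{uniformly compact} center foliation, whose leaves are compact with finite holonomy. If such a foliation is invariant, then $f$ is dynamically coherent, the foliation is structurally stable, and the quotient dynamics has the shadowing property \cite{BB}. We show that coherence may fail once the invariance hypothesis is dropped, even for a fibration.

\begin{thm}[Integrability without coherence]\label{t.incoherent}
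There is a non-empty $C^1$-open set of partially hyperbolic diffeomorphisms $f$ of $M=\TT^4\times S^3$, with $\dim E^s=\dim E^u=1$, such that:
\begin{enumerate}
\item $E^{cs}$ and $E^{cu}$ are tangent to foliations which intersect along the fibers of a locally trivial fibration $M\to\TT^2$. In particular $f$ has a uniformly compact center foliation.
\item No foliation tangent to $E^{cs}$ or to $E^{cu}$ is invariant under $f$. The same holds for the positive iterates of $f$ and for their lifts to finite covers.
\end{enumerate}
\end{thm}

From this we deduce a negative answer to the problem above.

\begin{thm}[No invariant center foliation]\label{t.noinvariant}
There is a $C^\infty$ partially hyperbolic diffeomorphism of $\TT^6\times S^3$ which has a center foliation, but such that no center foliation is invariant under it or under any of its positive iterates.
\end{thm}

Bohnet and Bonatti also ask whether two invariant uniformly compact center foliations must coincide \cite[Question 8.4]{BB}. This is the compact case of \cite[Question 1.3]{HHU}. Martinchich proved that they do when $\dim E^c=1$ \cite{Ma}. In higher dimension, not even the quotient dynamics is determined by $f$.

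\begin{thm}[Two quotient dynamics]\label{t.nonunique}
There is a non-empty $C^1$-open set of partially hyperbolic diffeomorphisms of $\TT^4\times S^3$, each of which has infinitely many invariant center foliations given by fibrations over $\TT^2$. Two of these have quotient dynamics which are not topologically conjugate.
\end{thm}

The mechanism is the following. Our diffeomorphisms factor onto a product of two Anosov automorphisms of $\TT^2$. On the universal cover this gives two continuous functions with $Y_i\circ f=\lambda_iY_i$, $\lambda_i>1$. We arrange that both are monotone along the arcs transverse to $E^{cs}$, that they are never both constant on such an arc, and that each is constant on some open set. Then the levels of $Y_1+tY_2$ form a foliation tangent to $E^{cs}$ for every $t\in(0,\infty)$, but not for $t=0$ or $t=\infty$. The map $f$ multiplies $t$ by $\lambda_1/\lambda_2$. If $\lambda_1=\lambda_2$, all these foliations are invariant. If $\lambda_1\ne\lambda_2$, none is, and a rotation number argument excludes any other candidate.

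The difficulty is to obtain a dominated splitting. The unstable curves must be staircases, following sometimes the first torus and sometimes the second, and the slower torus must in places provide the strong direction. We achieve this with an extra coordinate which records the slope of the curve.

Some ingredients are classical. We use the semiconjugacy of Franks \cite{Fr} and a deformation in the style of Smale's derived from Anosov maps \cite{Sm}. The use of a repelling hypersurface tangent to $E^{cs}$, with a shear that creates transversality, comes from \cite{HHU}. The use of a long wandering region comes from \cite{BPP}. A continuous line field tangent to many foliations was built, without dynamics, in \cite{BF}.

\medskip
\noindent\textbf{Plan of the article.}
Section~\ref{s.prelim} collects general facts. Section~\ref{s.admissible} isolates an open set of conditions and deduces the three theorems from them. These conditions are realized in two steps: by a non-invertible map in Section~\ref{s.model}, and by a diffeomorphism in Section~\ref{s.closing}. Section~\ref{s.comments} contains comments and questions.

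\section{Preliminaries}\label{s.prelim}

As in \cite{BB}, foliations are continuous, with $C^1$ leaves tangent to a continuous bundle.

\subsection{Foliations defined by monotone functions}

Let $E$ be a continuous co-oriented hyperplane field. A vector is \emph{positive} if it lies strictly on the positive side of $E$. A $C^1$ arc is positive if its tangent vectors are.

\begin{lemma}\label{l.levels}
Let $Y$ be a continuous function which is strictly increasing along every positive arc. Then the levels of $Y$ define a foliation tangent to $E$. If $(E',Y')$ is a second such pair, with $E'$ transverse to $E$, then $(Y,Y')$ is a topological submersion whose fibers define a foliation tangent to $E\cap E'$.
\end{lemma}
\begin{proof}
Take a small chart in which $E$ is almost horizontal. Then $Y$ is strictly monotone on vertical segments. Hence the horizontal coordinates and $Y$ form a continuous chart, and the levels are graphs. A chord of a level cannot be everywhere transverse to $E$. So short chords make a small angle with $E$, and the graphs are $C^1$ and tangent to $E$.

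For the second claim, take a small chart in which $E$ and $E'$ are almost coordinate hyperplanes. A segment parallel to the plane of the two corresponding coordinates is transverse to $E$ or to $E'$. Hence $Y$, $Y'$ and the remaining coordinates form an injective map, which is a chart by invariance of domain.
\end{proof}

\subsection{Cone fields and repelling hypersurfaces}

A \emph{cone field} over a compact set $U\subset M$ is an open subset $\cC$ of $TM|_U$, whose fibers are non-empty convex cones, and such that some continuous $1$-form is positive on $\overline\cC\setminus0$. If $f(U)\subset U$, it is \emph{strictly invariant} when $Df(\overline\cC\setminus0)\subset\cC$. In that case $Df$ uniformly contracts the Hilbert metrics of the cones \cite{Bi}, so the cones $Df^j(\overline\cC_p)$ become thin exponentially fast.

An invariant closed $C^1$ hypersurface $H$ is \emph{normally expanded} if the action of $Df$ on $TM/TH$ is uniformly expanding and dominates the action on $TH$. Such a hypersurface is a repeller and persists under $C^1$ perturbation. It has a strong unstable line field, continuous and invariant on its basin of repulsion \cite[Theorem 4.1]{HPS}.

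\begin{lemma}\label{l.gluing}
Let $U$ be a compact set with $f(U)\subset\operatorname{int}U$, carrying a strictly invariant cone field $\cC$ whose vectors are uniformly expanded. Put $\cA=\bigcap_{j\ge0}f^j(U)$. Assume that the complement of the basin of $U$ is a normally expanded hypersurface $H$, and that its strong unstable line field $E^u$ lies in $\pm\cC$ over $U\setminus\cA$. Then $E^u$ extends to the expanding bundle of a dominated splitting $TM=E^{cs}\oplus E^u$, with $E^{cs}=TH$ on $H$.
\end{lemma}
\begin{proof}
Over $\cA$ there is a unique invariant line field in $\pm\cC$. It extends $E^u$ continuously, because near $\cA$ the line $E^u$ lies in $\pm Df^j(\cC)$ with $j$ large. Along orbit segments contained in $U$, or in a small neighborhood of $H$, this line is exponentially expanded and dominates the action on $TM/E^u$. Every orbit consists of at most one segment of each kind and of a bounded number of further points. So the same estimates hold on $M$. An invariant subbundle which dominates the quotient has an invariant dominated complement. On $H$ this complement is $TH$, by uniqueness.
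\end{proof}

\subsection{The linear part}

Put
$$A=\begin{pmatrix}3&8\\1&3\end{pmatrix},\qquad S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \lambda=3+\sqrt8,\qquad e=(\sqrt8,1).$$
Then $Ae=\lambda e$ and $SAS=A^{-1}$. We write a vector of $\RR^2$ as $ye+zSe$. A point of $\TT^4$ or $\RR^4$ is written $x=(p_1,p_2)$, and $y_i,z_i$ are the coordinates of $p_i$. For $k\in\{0,1\}$ and a large integer $n$, put
$$B=A^{n+k}\times A^n,\qquad \lambda_1=\lambda^{n+k},\qquad\lambda_2=\lambda^n .$$
The unstable plane $\Pi$ of $B$ has the basis $e_1=(e,0)$, $e_2=(0,\sqrt3\,e)$. We set $m=e_1+e_2$. The entries of $m$ are rationally independent, so its linear flow on $\TT^4$ is minimal.

Let $M=\TT^4\times S^3$ and $\widetilde M=\RR^4\times S^3$. Suppose that $f$ induces $B$ on $\pi_1(M)=\ZZ^4$, and let $\tilde f$ be a lift. By \cite{Fr} there is a unique continuous map $h=(h_1,h_2)\colon\widetilde M\to\RR^2\times\RR^2$ such that $h-x$ is $\ZZ^4$-periodic and $h\circ\tilde f=B\circ h$. We put
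$$Y_i=y\circ h_i,\qquad Z_i=z\circ h_i .$$
If $\alpha_i$ is a closed $1$-form cohomologous to $dy_i$, then its primitive differs from $Y_i$ by a bounded function. Hence the increment of $Y_i$ along an arc $J$ is
\begin{equation}\label{e.increment}
\Delta_JY_i=\lim_{j\to\infty}\lambda_i^{-j}\int_{\tilde f^j(J)}\alpha_i .
\end{equation}

\section{Center foliations of admissible diffeomorphisms}\label{s.admissible}

\subsection{The open conditions}

\begin{defn}\label{d.admissible}
A diffeomorphism $f$ of $M$ inducing $B$ on $\pi_1(M)$ is \emph{$u$-admissible} if the following holds. It has a dominated splitting $E^{cs}\oplus E^u$, where $E^u$ is an expanded line bundle with an invariant orientation. There are disjoint closed balls $D,D'\subset S^3$ such that $f$ maps each component of $U=\TT^4\times(D\cup D')$ into its interior, and:
\begin{itemize}
\item[(A1)] The complement of the basin of $U$ is a normally expanded hypersurface $H$ tangent to $E^{cs}$.
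\item[(A2)] There is a strictly invariant cone field $\cC$ over $U$ which contains the vector $m$ and the positive half of $E^u$, and $d(y_1+y_2)>0$ on $\overline\cC\setminus0$.
\item[(A3)] There are closed $1$-forms $\alpha_1,\alpha_2$, cohomologous to $dy_1,dy_2$, which are non-negative on $\cC$.
\item[(A4)] For $i=1,2$ there is a compact set $U_i\subset\TT^4\times D$ with $f(U_i)\subset\operatorname{int}U_i$, on which $\alpha_{3-i}$ vanishes, and which contains a complete line $\Delta_i$ of direction $e_i$ tangent to $\cC$.
\end{itemize}
\end{defn}

These conditions are $C^1$-open, with the same $U$, $\cC$, $\alpha_i$ and $U_i$. The next proposition is proved in Sections~\ref{s.model} and~\ref{s.closing}.

\begin{prop}\label{p.existence}
For $k\in\{0,1\}$ and every large $n$, there are a $u$-admissible $C^\infty$ diffeomorphism $f$ and a smooth involution $\cI=(S\times S)\times\iota$ of $M$ such that $\cI f\cI=f^{-1}$.
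\end{prop}

With this $\cI$ fixed, call $f$ \emph{admissible} if $f$ and $\cI f^{-1}\cI$ are both $u$-admissible. Admissible diffeomorphisms form a non-empty $C^1$-open set. Each has dominated splittings $E^{cs}\oplus E^u$ and $E^s\oplus E^{cu}$ with one-dimensional strong bundles. Dominated splittings of different indices are nested \cite[Appendix B]{BDV}. So $f$ is partially hyperbolic, with $E^c=E^{cs}\cap E^{cu}$.

\subsection{Integrability}

Let $f$ be $u$-admissible, and co-orient $E^{cs}$ by $E^u$. The iterates of a positive vector converge in direction to the positive half of $E^u$. Every vector of $\cC$ is positive: otherwise the open set $\cC$ would contain a negative vector, and its iterates would leave $\cC$.

\begin{lemma}\label{l.monotone}
Along every positive arc of $\widetilde M$, the functions $Y_1,Y_2$ are non-decreasing and $Y_1+Y_2$ is strictly increasing. Along a lift of $\Delta_i$, the function $Y_{3-i}$ is constant and $Y_i$ is strictly increasing.
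\end{lemma}
\begin{proof}
A compact positive arc meets the lift of $H$ in finitely many points, by (A1). By continuity it is enough to treat a compact positive arc $J$ disjoint from it. For large $j$, the arc $\tilde f^j(J)$ lies over $U$ and is tangent to $\cC$. So $\Delta_JY_i\ge0$ by (A3) and \eqref{e.increment}.

The length of $\tilde f^j(J)$ tends to infinity. By (A2), so does the increment of $y_1+y_2$ along it. As $Y_i-y_i$ is bounded, $\lambda_1^j\Delta_JY_1+\lambda_2^j\Delta_JY_2\to\infty$, and the two increments do not both vanish. The last claim follows from (A4) and \eqref{e.increment}.
\end{proof}

\begin{prop}\label{p.fibration}
Let $f$ be admissible.
\begin{enumerate}
\item For every $t>0$, the levels of $Y_1+tY_2$ and those of $Z_1+tZ_2$ define foliations of $M$ tangent to $E^{cs}$ and to $E^{cu}$, respectively.
\item Let $L_1,L_2\in\ZZ[A]$ have positive eigenvalues, and put $\Gamma=L_1\ZZ^2+L_2\ZZ^2$. Then $L_1h_1+L_2h_2$ induces a locally trivial fibration $\pi\colon M\to\RR^2/\Gamma$. Its fibers are the leaves of a center foliation, which is the intersection of two foliations as in (1).
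\end{enumerate}
\end{prop}
\begin{proof}
For $E^{cs}$, apply Lemmas~\ref{l.monotone} and~\ref{l.levels}. The foliation descends to $M$ because deck transformations add constants to $Y_i$. For $E^{cu}$, apply the same argument to $\cI f^{-1}\cI$, whose functions $Y_i$ are the $Z_i\circ\cI$.

The $y$-coordinate of $L_1h_1+L_2h_2$ is a positive combination of $Y_1,Y_2$, and its $z$-coordinate is a positive combination of $Z_1,Z_2$. By Lemma~\ref{l.levels}, $\pi$ is a topological submersion whose fibers are tangent to $E^c$. Their components are compact leaves with trivial holonomy. By Reeb stability \cite{CC}, the leaf space is a finite cover of $\RR^2/\Gamma$ over which $M$ fibers. This cover is trivial, since $\pi$ is surjective on fundamental groups.
\end{proof}

\subsection{Absence of invariant foliations}

\begin{prop}\label{p.noinvariant}
Let $k=1$ and let $f$ be $u$-admissible. Let $\Gamma\subset\ZZ^4$ have finite index, and let $g$ be a lift to $\widetilde M$ of $f^j$, $j\ge1$. Then no foliation of $\widetilde M$ tangent to $E^{cs}$ is invariant under both $\Gamma$ and $g$.
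\end{prop}
\begin{proof}
Suppose there is one, and call \emph{sheets} the leaves of its restriction to $\RR^4\times D$. By (A2) there is an open cone $\mathcal K\subset\RR^4$ around $m$ whose vectors are positive at every point of $\RR^4\times D$. Choose a primitive vector $\bk\in\Gamma\cap\mathcal K$.

On $(\RR^4/\Gamma)\times D$ the foliation is transverse to the circles of direction $\bk$, so it is a foliated circle bundle. Hence every sheet meets every line of direction $\bk$ exactly once. Parametrizing the sheets by one such line, we get a continuous map $\Psi\colon\RR^4\times D\to\RR$. The group $\Gamma$ acts on this line by commuting increasing homeomorphisms, and $\bk$ acts as the unit translation.

The translation number is then a homomorphism on $\Gamma$. It extends to a linear form $\ell$ on $\RR^4$, with $\ell(\bk)=1$ and
$$|\Psi(x+\gamma,w)-\Psi(x,w)-\ell(\gamma)|\le1\qquad\text{for }\gamma\in\Gamma .$$
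So $\Psi-\ell$ is bounded, and the sheets are at uniformly bounded Hausdorff distance from the levels of $\ell$. The vectors of $\Gamma\cap\mathcal K$ increase $\Psi$. Hence $\ell\ge0$ on $\mathcal K$, and $\ell(m)>0$.

The map $g$ sends sheets into sheets and is at bounded distance from $B^j$. Therefore $B^j$ preserves $\ker\ell$. As $k=1$, the eigenvalues of $B^j$ are distinct, and $\ell$ is proportional to one of $y_1,y_2,z_1,z_2$. Since $\ell(m)\neq0$, it is proportional to some $y_i$.

Thus the oscillation of $Y_i$ on the sheets is uniformly bounded. Since $g$ multiplies this oscillation by $\lambda_i^j$, the function $Y_i$ is constant on each sheet.

Now $\Psi$ is unbounded in both directions on a lift of $\Delta_i$, so this line meets every sheet. On it $Y_i$ is strictly increasing. Hence distinct sheets have distinct values of $Y_i$. But a lift of $\Delta_{3-i}$ is transverse to the sheets, so it meets several of them, and $Y_i$ is constant on it. This is a contradiction.
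\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t.incoherent}]
Take the admissible diffeomorphisms with $k=1$. Item (1) is Proposition~\ref{p.fibration} with $L_1=L_2=\mathrm{Id}$. Item (2) is Proposition~\ref{p.noinvariant}, applied to $f$ and to $\cI f^{-1}\cI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.noinvariant}]
Let $f$ be smooth and admissible with $k=1$. Choose $l$ with $\lambda^l>\|Df^{\pm1}\|$. Then $f\times A^l$ is partially hyperbolic on $M\times\TT^2$, with stable bundle $E^s_A$, center bundle $E^{cs}_f$ and unstable bundle $E^u_f\oplus E^u_A$. Placing the levels of $Y_1+Y_2$ in each $M\times\{p\}$ gives a center foliation.

Every leaf of any center foliation lies in some $M\times\{p\}$. So a center foliation invariant under an iterate would restrict to a foliation of $M\times\{0\}$, tangent to $E^{cs}_f$ and invariant under an iterate of $f$. Proposition~\ref{p.noinvariant} forbids this.
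\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.nonunique}]
Take the admissible diffeomorphisms with $k=0$ and $n$ odd. Every fibration of Proposition~\ref{p.fibration} satisfies $\pi\circ f=A^n\circ\pi$. It is therefore invariant, and its quotient dynamics is $A^n$ acting on $\RR^2/\Gamma$. The choices $(L_1,L_2)=(\mathrm{Id},j\,\mathrm{Id})$, $j\ge1$, give distinct foliations, because the fibers carry distinct subgroups of $\pi_1(M)$.

For these choices $\Gamma=\ZZ^2$, and $A^n$ is not the identity modulo $2$. For $(L_1,L_2)=(2\,\mathrm{Id},A+\mathrm{Id})$ one finds $\Gamma=2\ZZ\times\ZZ$. On this lattice $A$ has the matrix $\left(\begin{smallmatrix}3&4\\2&3\end{smallmatrix}\right)$, which is the identity modulo $2$. The two quotient dynamics act in non-conjugate ways on fundamental groups, so they are not conjugate.
\end{proof}

\section{A map with two slopes}\label{s.model}

In this section we build a non-invertible map $G$ of $\TT^4\times\RR$ which satisfies the analogues of (A2)--(A4). The real coordinate $\theta$ is a label which records the slope of the curves. For $v=v_1e_1+v_2e_2\in\Pi$ with $v_1+v_2>0$, we write
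$$|v|=v_1+v_2,\qquad\tau(v)=v_2/|v| .$$
Thus $e_1$, $m$ and $e_2$ have slopes $\tau=0,\frac12,1$.

The parameters $\delta,n,\tau_0,\varepsilon$ will be chosen in this order. In this section the positive constants $c,K$, and those implicit in $O(\cdot)$, are independent of all four.

\subsection{Pinching}

Let $\gamma=-\gamma_1(y)\gamma_2(z)$ be a smooth function supported in a small square around $0\in\TT^2$. We take $\gamma_1$ odd with $\gamma_1'\le1$, and $0\le\gamma_2\le1$. We require that $\gamma_1'=1$ and $\gamma_2=1$ hold exactly on one and the same closed interval around $0$.

Then $q=1+\partial_y\gamma$ is non-negative and vanishes exactly on a closed square $D_0$. The map $p\mapsto p+\gamma(p)e$ collapses $D_0$ onto a segment $J_0$ of the stable line of $0$.

Let $\beta\colon\RR\to[0,1]$ be smooth, equal to $0$ exactly on $(-\infty,0]$ and to $1$ exactly on $[1,\infty)$. Define
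$$Q_\theta(p_1,p_2)=\bigl(p_1+\beta(\theta)\gamma(p_1)e,\ p_2+(1-\beta(\theta))\gamma(p_2)e\bigr).$$
Then $DQ_\theta\,e_i=g_ie_i$, where
$$g_1=1-\beta+\beta q(p_1),\qquad g_2=\beta+(1-\beta)q(p_2).$$
Note that $g_i\ge0$ and $g_1+g_2\ge1$. The vector $B\,DQ_\theta\,m$ equals $\lambda_2V$, where
$$V(x,\theta)=\lambda^kg_1e_1+g_2e_2$$
does not depend on $n$. We have $\tau(V)=0$ exactly when $\theta\le0$ and $p_2\in D_0$. We have $\tau(V)=1$ exactly when $\theta\ge1$ and $p_1\in D_0$.

\subsection{Acceleration}

We next reparametrize the lines of direction $m$. They will run very fast except on a set where the slope of $V$ is far from $\frac12$.

Let $\nu_0\ge0$ be a smooth even function on $\TT^2$, positive at $0$ and supported in the interior of $D_0$. Let $\nu_*\ge0$ be a smooth non-zero function on $\TT^4$ with support in the open set $\{q(p_1)>1,\ 0<q(p_2)<1\}$. This set is not empty, since $q$ has mean $1$ and vanishes somewhere. On the support of $\nu_*$ we have $g_2\ge c$ and $g_1-g_2\ge c$ for all $\theta$. Hence
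\begin{equation}\label{e.side}
c\le\tau(V)\le\tfrac12-c\qquad\text{on }\operatorname{supp}\nu_*.
\end{equation}

Let $\nu_\theta(x)$ be equal to $\nu_0(p_2)$ for $\theta\le-1$, to $\nu_*(x)$ for $0\le\theta\le1$, and to $\nu_0(p_1)$ for $\theta\ge2$. In between, interpolate smoothly by convex combinations. By minimality there is $T$ such that
$$\bar\nu_\theta(x)=\frac1{2T}\int_{-T}^T\nu_\theta(x+tm)\,dt\ge c\qquad\text{for all }(x,\theta).$$
For $0<\varepsilon\le1$, define a smooth function $s(x,\theta)\in[-T,T]$ by
\begin{equation}\label{e.s}
\int_{-T}^T\int_t^{s}\bigl(\nu_\theta(x+um)+\varepsilon\bigr)\,du\,dt=0,
\end{equation}
and put $\sigma_\theta(x)=\bar x=x+s(x,\theta)m$. Differentiating along a vector $\xi$ tangent to $\TT^4\times\RR$ gives
$$\bigl(\nu_\theta(\bar x)+\varepsilon\bigr)\,ds(\xi)=-\frac1{2T}\int_{-T}^T\int_t^{s}(\partial_\xi\nu)(x+um,\theta)\,du\,dt .$$
Consequently
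\begin{equation}\label{e.kappa}
1+ds(m)=\kappa:=\frac{\bar\nu_\theta(x)+\varepsilon}{\nu_\theta(\bar x)+\varepsilon},\qquad |ds(\xi)|\le K\kappa\|\xi\| .
\end{equation}
Here $\kappa\ge c$ everywhere, and $\kappa\ge c/\varepsilon$ where $\nu_\theta(\bar x)=0$. In particular $\sigma_\theta$ is a diffeomorphism.

For $\theta\le-1$, the function $s$ depends only on $p_2$. As $\nu_0$ is even, the left side of \eqref{e.s} at $s=0$ is $O(\|p_2\|)$. Its derivative in $s$ is at least $c$ when $s$ and $p_2$ are small. So $s=O(\|p_2\|)$ near $p_2=0$.

Hence there is an open neighborhood $W$ of $0\in\TT^2$, independent of the parameters, with $\overline W\subset(-\frac14,\frac14)^2$ and such that
\begin{equation}\label{e.W}
\theta\le-1\ \text{ and }\ p_2\in\overline W\quad\Longrightarrow\quad\nu_\theta(\bar x)\ge c .
\end{equation}
We choose $W$ so that the same holds for $\theta\ge2$ and $p_1\in\overline W$.

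\subsection{The cones}

Let $0<\tau_0<\delta$. Consider the vectors $(v,\dot\theta)\in\Pi\oplus\RR$ with $|\dot\theta|<\delta|v|$ and $\tau(v)\in I(x,\theta)$, where
$$I(x,\theta)=\begin{cases}
(\frac12-\delta,\ \frac12+\delta)&\text{if }-2\le\theta\le3,\\
(\tau_0,\ \frac12+\delta)&\text{if }\theta<-2,\ p_2\notin W,\\
(-\tau_0,\ \frac12+\delta)&\text{if }\theta<-2,\ p_2\in W,\\
(\frac12-\delta,\ 1-\tau_0)&\text{if }\theta>3,\ p_1\notin W,\\
(\frac12-\delta,\ 1+\tau_0)&\text{if }\theta>3,\ p_1\in W.
\end{cases}$$
They form an open subset $\cC_0$ of the bundle $\Pi\oplus\RR$. Put $P_\theta=Q_\theta\circ\sigma_\theta$.

\begin{lemma}\label{l.slope}
Let $\delta$ be small. Let $(v,\dot\theta)\in\overline\cC_0\setminus0$ be based at $(x,\theta)$, and let $u\in\Pi$ be its image under the derivative of $(x,\theta)\mapsto P_\theta(x)$. Then $\|u\|\ge c|v|$ and $|Bu|\ge c\lambda_2\|u\|$. Moreover, with $V=V(\bar x,\theta)$, one of the following holds:
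\begin{itemize}
\item[(a)] $|\tau(Bu)-\tau(V)|\le K\varepsilon/\tau_0$;
\item[(b)] $\tau(Bu)$ and $\tau(V)$ both lie in $[c,\frac12-c]$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $-2<\theta<3$, and normalize so that $(v,\dot\theta)=(m,0)+O(\delta)$. By \eqref{e.kappa}, the image of this vector under $D\sigma$ is $\kappa(1+O(\delta))m+O(\delta)$. Hence
$$u=\kappa(1+O(\delta))(g_1e_1+g_2e_2)+O(\delta),$$
which gives the two inequalities. There are three cases.
\begin{itemize}
\item If $\nu_\theta(\bar x)=0$, then $\kappa\ge c/\varepsilon$ and (a) holds.
\item If $\bar x\in\operatorname{supp}\nu_*$, then $\tau(Bu)=\tau(V)+O(\delta)$, and (b) follows from \eqref{e.side}.
\item Otherwise, either $\theta\le0$ and $\bar p_2\in D_0$, or $\theta\ge1$ and $\bar p_1\in D_0$. There $\partial_\theta Q=0$ and $DQ_\theta$ has rank one on $\Pi$. So $Bu$ is parallel to $V$, and (a) holds.
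\end{itemize}

Suppose now that $\theta\le-2$; the case $\theta\ge3$ is symmetric. Normalize so that $|v|=1$. Near this point the maps do not depend on $\theta$, and $ds(e_1)=0$. Writing $v=(v_1-v_2)e_1+v_2m$, we get
$$u=(v_1-v_2)\,e_1+\kappa v_2\,\bigl(e_1+q(\bar p_2)e_2\bigr),\qquad v_1-v_2\ge-2\delta .$$
If $v_2\ge0$, the $e_1$-component of $u$ is at least $c$, because either $v_1-v_2\ge\frac12$ or $v_2\ge\frac14$. If $v_2<0$, then $p_2\in\overline W$. In that case $\kappa\le K$ by \eqref{e.W}, so this component is at least $1-K\tau_0$, and $q(\bar p_2)=0$. In both cases the $e_2$-component is non-negative. This gives the two inequalities.

If $\nu_\theta(\bar x)>0$, then $q(\bar p_2)=0$, and both $u$ and $V$ are parallel to $e_1$. If $\nu_\theta(\bar x)=0$, then $p_2\notin\overline W$ by \eqref{e.W}. So $v_2\ge\tau_0$ and $\kappa v_2\ge c\tau_0/\varepsilon$. In both cases (a) holds.
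\end{proof}

We fix $\delta$ as in the lemma, and smaller than the constant in (b).

\subsection{The label}

Consider the closed sets
\begin{align*}
\Sigma_-&=\{(Q_\theta(x),\theta):\ \tau(V(x,\theta))\le\tfrac12-\tfrac\delta2\},\\
\Sigma_+&=\{(Q_\theta(x),\theta):\ \tau(V(x,\theta))\ge\tfrac12+\tfrac\delta2\}.
\end{align*}
They are disjoint. Indeed, $Q_\theta$ is monotone along the lines of direction $e_i$, with derivative $g_i$. So two distinct points with the same image both have $g_2=0$, or both have $g_1=0$. Either way they have the same $\tau(V)$.

Choose a smooth function $\Theta_0\colon\TT^4\times\RR\to[-3,4]$, equal to $-3$ on $\Sigma_-$ and to $4$ on $\Sigma_+$, with $\partial_\theta\Theta_0=0$ for large $|\theta|$. It does not depend on $n$, $\tau_0$ or $\varepsilon$. Put $\Theta(x,\theta)=\Theta_0(B^{-1}x,\theta)$ and
$$G(x,\theta)=(x',\theta'),\qquad x'=BP_\theta(x),\qquad\theta'=\Theta(x',\theta).$$

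\begin{lemma}\label{l.cone}
For every large $n$ one can choose $\tau_0$ and $\varepsilon$ so that:
\begin{enumerate}
\item $DG(\overline\cC_0\setminus0)\subset\cC_0$, and $DG$ multiplies $|v|$ by more than $2$ on $\overline\cC_0\setminus0$;
\item $|\partial_m\Theta|<\delta$;
\item $G$ maps $\{p_2\in\overline W,\ \theta\le-\frac52\}$ into $\{p_2\in W,\ \theta<-\frac52\}$, and it maps $\{p_1\in\overline W,\ \theta\ge\frac72\}$ into $\{p_1\in W,\ \theta>\frac72\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $(v,\dot\theta)$ is $(Bu,\dot\theta')$, with $|\dot\theta'|\le\|d\Theta_0\|(\|u\|+\delta|v|)$. By Lemma~\ref{l.slope}, for large $n$ we have $|\dot\theta'|<\delta|Bu|$ and $|Bu|>2|v|$, whatever $\tau_0$ and $\varepsilon$ are. For large $n$ we also have (2), and both $A^n(J_0)$ and $A^{n+k}(J_0)$ lie in $W$. Then (3) follows from \eqref{e.W}: if $\theta\le-1$ and $p_2\in\overline W$, then $\bar p_2\in D_0$, so $p_2'\in A^n(J_0)$ and $\theta'=-3$.

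Fix such an $n$. If $\tau(V(\bar x,\theta))=0$, then $p'_2\in W$. If $\tau(V(\bar x,\theta))=1$, then $p'_1\in W$. By compactness we can choose $\tau_0$ so small that
$$\tau(V)\le2\tau_0\ \Longrightarrow\ p_2'\in W,\qquad\quad\tau(V)\ge1-2\tau_0\ \Longrightarrow\ p_1'\in W .$$
Finally choose $\varepsilon$ so that the error in (a) is less than $\tau_0/2$. It remains to check that $\tau(Bu)\in I(x',\theta')$.
\begin{itemize}
\item If $|\tau(V)-\frac12|<\frac\delta2$, then (a) holds. So $|\tau(Bu)-\frac12|<\delta$, which is allowed at every point.
\item If $\tau(V)\le\frac12-\frac\delta2$, then $\theta'=-3$. Under (a) or (b) we have $-\tau_0<\tau(Bu)<\frac12$. Moreover $\tau(Bu)>\tau_0$ unless $\tau(V)\le2\tau_0$, in which case $p_2'\in W$.
\item If $\tau(V)\ge\frac12+\frac\delta2$, then $\theta'=4$ and the argument is symmetric.\qedhere
\end{itemize}
\end{proof}

\subsection{Final adjustments}\label{ss.adjust}

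The conclusions of Lemma~\ref{l.cone} survive small $C^1$ changes of $Q_\theta$. We multiply $\gamma$ by a constant slightly smaller than $1$, leaving $\sigma_\theta$ and $\Theta$ unchanged. Now $g_1,g_2>0$, so each $P_\theta$ is a diffeomorphism which preserves every leaf of $\Pi$. Scaling $\gamma$ and $s$ to zero joins $P_\theta$ to the identity through such diffeomorphisms, smoothly in $\theta$.

Next we thicken $\cC_0$ to an open cone field on $\TT^4\times\RR$, by allowing stable components with $|\dot z_i|<\tau_1|v|$. The map $DG$ divides $\dot z_i$ by $\lambda_i$ and does not decrease $|v|$. So Lemma~\ref{l.cone}(1) remains true for a small $\tau_1<\tau_0$.

Finally let $\zeta\ge0$ be a smooth function on $\RR/\ZZ$, with integral $1$, vanishing on $[-\frac14,\frac14]$. In the standard coordinates $(p^1,p^2)$ of $\TT^2$, put
$$\alpha=\tfrac12\Bigl(\tfrac1{\sqrt8}\,\zeta(p^1)\,dp^1+\zeta(p^2)\,dp^2\Bigr).$$
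This form is closed, is cohomologous to $dy$, and vanishes on $\overline W$. Let $\alpha_i$ be its pull-back by $p_i$.

Where $p_i\notin W$, the vectors of $\cC_0$ satisfy $v_i>\tau_0|v|>|\dot z_i|$. So both standard coordinates of $p_i$ increase along them. Hence $\alpha_i\ge0$ on $\cC_0$.

\section{Construction of the diffeomorphism}\label{s.closing}

Here we prove Proposition~\ref{p.existence}. We make $G$ invertible by storing the old label in a further coordinate. We then place two copies of the resulting attractor in $\TT^4\times S^3$, together with their time reversals. The data of Section~\ref{s.model} are now fixed. The new parameters $\mu,N,C,\epsilon$ will be chosen in this order.

\subsection{The dynamics on the sphere}

We view $S^3$ as the quotient of $\RR^4\setminus0$ by
$$(\theta,\eta,a,b)\sim(t\theta,t\eta,t^2a,t^2b),\qquad t>0 .$$
For $\mu>1$ define
$$\Lambda[\theta:\eta:a:b]=[\eta:\theta:\mu^2a:\mu^{-2}b],\qquad\iota[\theta:\eta:a:b]=[\theta:\eta:b:a].$$
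Then $\iota\Lambda\iota=\Lambda^{-1}$. The map $\Lambda$ has two sinks $[0:0:\pm1:0]$, two sources $[0:0:0:\pm1]$, and an invariant circle $\{a=b=0\}$. Put
$$F_0=B\times\Lambda,\qquad\cI=(S\times S)\times\iota,$$
so that $\cI F_0\cI=F_0^{-1}$. Put also
$$\Omega=\bigl((\theta^2+\eta^2)^4+a^2b^2\bigr)^{1/8},\qquad\rho=\Omega\,|a|^{-1/2}.$$
The function $\rho$ is well defined on $\{a\ne0\}\subset S^3$. It satisfies $\rho\circ\Lambda=\rho/\mu$ and $\rho\cdot(\rho\circ\iota)\ge1$.

In each of the two charts $a=\pm1$, with coordinates $w=(\theta,\eta,b)$, we have
$$\Lambda w=(\eta/\mu,\ \theta/\mu,\ b/\mu^4),\qquad\rho=\Omega,\qquad|\partial_\theta\rho|\le1,\qquad0\le b\,\partial_b\rho\le\rho/4 .$$
We fix $R=200$ and write $r=\log_\mu(\rho/R)$, so that $r\circ\Lambda=r-1$.

\subsection{The attractors}

We need four pieces of data.
\begin{itemize}
\item A smooth family $P_w$ of diffeomorphisms preserving the leaves of $\Pi$, equal to $P_\theta$ for $r\le2$ and to the identity for $r\ge3$.
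\item A smooth function $\chi(\rho)\in[0,1]$, equal to $1$ for $\rho\le R/4$ and to $0$ for $\rho\ge R/2$, with $|\chi'|\le5/R$.
\item A vector $\bn\in\ZZ^4$ with $\|\bn-Cm\|\le1$.
\item A smooth function $\psi(r)$, equal to $0$ for $r\le0$ and to $-1$ for $r\ge1+2\epsilon$, with $-1\le\psi'\le0$ everywhere and $\psi'\le-\frac12$ on $[\epsilon,1+\epsilon]$.
\end{itemize}
In the chart $a=\pm1$ define $F=F_2\circ F_1$, where
\begin{align*}
F_1(x,w)&=\bigl(BP_w(x)\pm\psi(r)\,\bn,\ \Lambda w\bigr),\\
F_2(x,w)&=\bigl(x,\ w+\chi(\rho)\,\Theta(x,\mu\eta)\,\partial_\theta\bigr).
\end{align*}
The map $F_1$ is a diffeomorphism. So is $F_2$: it is increasing along each $\theta$-line, since $|\chi'\,\partial_\theta\rho\,\Theta|\le20/R$, and it is the identity outside $\{\rho\le R/2\}$. As $\bn$ is integral, $F=F_0$ for $r\ge3$. So $F$ extends by $F_0$ to a diffeomorphism of $M$.

Let $F^\circ$ be the map obtained by replacing $\psi$ by $0$. It coincides with $F$ on $U=\{r\le0\}$. For large $\mu$, on $\{\rho\le2R\}$ it reads
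\begin{equation}\label{e.henon}
F^\circ(x,\theta,\eta,b)=\bigl(x',\ \Theta(x',\theta)+\eta/\mu,\ \theta/\mu,\ b/\mu^4\bigr),\qquad x'=BP_\theta(x).
\end{equation}
As $\mu\to\infty$, this converges in $C^1$ to $(G,0,0)$.

Let $\cC$ be the cone field given by the conditions of $\cC_0$ together with $|\dot\eta|,|\dot b|<|v|$. For large $\mu$, the map $F^\circ$ sends $\{\rho\le2R\}$ into the interior of $U$. Its derivative sends $\overline\cC\setminus0$ into $\cC$ and at least doubles $|v|$.

The cones contain $m$, and $d(y_1+y_2)>0$ on $\overline\cC\setminus0$. Condition (A3) was checked in Section~\ref{ss.adjust}. Condition (A4) holds in the chart $a=1$, by Lemma~\ref{l.cone}(3), with
$$U_1=U\cap\{p_2\in\overline W,\ \theta\le-\tfrac52\},\qquad U_2=U\cap\{p_1\in\overline W,\ \theta\ge\tfrac72\}.$$
The line $\Delta_1$ is taken in $\{p_2=0,\ w=(-3,0,0)\}$, and $\Delta_2$ in $\{p_1=0,\ w=(4,0,0)\}$.

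The map \eqref{e.henon} is the product of $b\mapsto b/\mu^4$ with a map of $(x,\theta,\eta)$. The inverse of the latter is given by
$$\theta=\mu\eta',\qquad\eta=\mu\bigl(\theta'-\Theta(x',\theta)\bigr),\qquad x=P_\theta^{-1}B^{-1}x' .$$
Its derivative is $O(\mu^2)$. We fix $\mu>\lambda_1$ so large that all of the above holds and that this derivative is less than $\mu^4/2$.

From now on, $K$ and $O(\cdot)$ may depend on $\mu$ and on the data of Section~\ref{s.model}, but not on $N$, $C$ or $\epsilon$.

\subsection{Adding the repellers}

Let $F_N$ be the conjugate of $F$ by $\mathrm{Id}\times\Lambda^N$. For large $N$ it differs from $F_0$ only over a small neighborhood of the sinks. Likewise $\cI F_N^{-1}\cI$ differs from $F_0$ only over a small neighborhood of the sources. Let $f$ be equal to $F_N$ over the first neighborhood, to $\cI F_N^{-1}\cI$ over the second, and to $F_0$ elsewhere. Then $f$ is a smooth diffeomorphism which induces $B$ on $\pi_1(M)$, and $\cI f\cI=f^{-1}$.

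Near the sinks we use the coordinates in which $f$ is $F$. We keep the notation $U$ and $\cC$, and write $r_+$ for the function $r$ of these coordinates. Near the sources we use the images of these coordinates under $\cI$, and we put $U^*=\cI(U)$ and $r_-=r_+\circ\cI$. In the coordinates $(\theta,\eta,a)$ near a source,
\begin{equation}\label{e.transit}
r_+=r_-+2N-\tfrac12\log_\mu|a| .
\end{equation}

The hypersurface $H=\{a=0\}$ is invariant. Near the sources $f$ multiplies $a$ by $\mu^4$, so every orbit outside $H$ ends in $U$.

An orbit in $H$ spends a bounded time outside $U^*$ and a neighborhood of $\TT^4\times\{a=b=0\}$. In $U^*$ the normal rate is $\mu^4$ and the tangential rates are at most $\mu^4/2$. On $\TT^4\times\{a=b=0\}$ the normal rate is $\mu^2$ and the tangential rates are at most $\lambda_1$. Hence $H$ is normally expanded.

Let $E^u$ be its strong unstable line field, oriented by $da>0$ along $H$. On $U^*$ the map $f^{-1}$ is a product, so $E^u$ is spanned there by $\partial_a$. By Lemma~\ref{l.gluing}, it only remains to show that the positive half of $E^u$ lies in $\cC$ over $U\setminus\cA$.

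\subsection{Transversality}

We first follow $E^u$ from $H$ to the zone where $\psi$ varies.

\begin{lemma}\label{l.approach}
Given $\epsilon_1>0$, for $N$ large and then $C$ large, the following holds for every small $\epsilon$. On an orbit outside $H\cup\cA$, let $p$ be the first point with $r_+\le1+2\epsilon$. Then $E^u(p)$ is spanned by a vector $\xi$, positively oriented if $a>0$ and negatively if $a<0$, such that
$$\|\xi\|\le\epsilon_1C,\qquad dr_+(\xi)\le-\frac1{8\log\mu}.$$
\end{lemma}
\begin{proof}
Let $X$ be the vector field on $S^3$ given by $a\,\partial_a$ in homogeneous coordinates. It is $\Lambda$-invariant, and
$$X\log\rho=\frac{a^2b^2}{4\,\Omega^8}-\frac12\in\Bigl[-\frac12,-\frac14\Bigr].$$

If $b=0$, the orbit comes from $\{a=b=0\}$ and $f=F_0$ along it until $r_+\le3$. Up to that time $E^u$ is spanned by $X$. At most two further steps lead to $p$. They have bounded derivative and act by $\Lambda$ on $S^3$. The claim follows for large $C$.

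Assume $b\ne0$. Let $p_0$ be the last point of the orbit in $U^*$, and let $a_0$ be its $a$-coordinate. We follow the iterates of the vector $X\in E^u(p_0)$, which has norm $|a_0|\le R^4$.

\smallskip
\emph{The component along $S^3$.} The step leaving $p_0$ begins with $\cI F_2^{-1}\cI$. This map adds to $X$ a vector $\omega\,\partial_\theta$, with
$$|\omega|\le\frac{4\cdot(5/R)\cdot(R/8)}{1-20/R}\le3 .$$
Moreover $\omega=0$ unless $\Omega\ge R/4$.

After that, and until $p$, the $S^3$-coordinate evolves by $\Lambda$. So the $S^3$-component of our vector is, in homogeneous coordinates, $X$ plus a vector in the $(\theta,\eta)$-plane of size at most $12\,\Omega/R$. The latter changes $d\log\rho$ by at most $12/R<\frac18$. This proves the bound on $dr_+(\xi)$. It also shows that this component has norm at most $K$ when $r_+\le3$.

\smallskip
\emph{The component along $\TT^4$.} It is zero at $p_0$. The orbit leaves the region where $f\neq F_0$ after a bounded number of steps. During these steps the $S^3$-component has norm $O(|a_0|)$.

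The only terms which are not uniformly bounded come from $\bn=Cm+O(1)$. The map $\cI$ sends $m$ into the stable plane of $B$. This plane is preserved by $B$ and by the maps $P_w$ conjugated by $\cI$. So on leaving the region, the $\TT^4$-component is $\xi_1+\xi_2$, where $\xi_1$ lies in the stable plane, $\|\xi_1\|\le KC$ and $\|\xi_2\|\le K|a_0|$.

By \eqref{e.transit}, the orbit then makes
$$j=2N-\tfrac12\log_\mu|a_0|+O(1)$$
steps of $F_0$. Hence $j\ge2N-K$ and $\lambda_1^j|a_0|\le\mu^j|a_0|\le K\mu^{2N}$. At most two steps with $\psi'=0$ remain before $p$. Therefore
$$\|\xi\|\le K\bigl(\lambda_2^{-2N}C+\mu^{2N}\bigr).$$
This is less than $\epsilon_1C$ for $N$ large and then $C$ large.
\end{proof}

\begin{lemma}\label{l.transverse}
For suitable $N$, $C$ and $\epsilon$, the positive half of $E^u$ lies in $\cC$ over $U\setminus\cA$.
\end{lemma}
\begin{proof}
By invariance of $\cC$, it is enough to consider the first point of each orbit in $U$. We treat the chart $a=1$. In the chart $a=-1$ the sign of the shear is reversed, and the same argument applies to $-\xi$.

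Let $D'$ be the derivative of $F$ computed as if $\psi$ were locally constant. Then $\|D'\|\le K$, and for every vector $\xi'$,
$$DF(\xi')=D'\xi'+C\,\psi'\,dr(\xi')\,\bu,\qquad\bu=m+\chi\,\partial_m\Theta\,\partial_\theta+O(1/C).$$
We have $|m|=2$ and $|\partial_m\Theta|<\delta$. So for large $C$ the vector $\bu$ lies in a fixed compact set contained in the cone $\cC$ at every point.

Take $p$ and $\xi$ as in Lemma~\ref{l.approach}. Then $2\epsilon<r(p)\le1+2\epsilon$. Put $c_0=1/(16\log\mu)$.

If $r(p)\le1$, then $F(p)\in U$ and $\psi'\le-\frac12$ at $p$. Hence
$$DF(\xi)=c_1\bu+O(\epsilon_1C),\qquad c_1\ge c_0C .$$
This vector is in $\cC$ if $\epsilon_1$ is small.

If $r(p)>1$, then $p'=F(p)$ has $r(p')=r(p)-1\in(0,2\epsilon]$, and $F(p')\in U$. The value of $dr$ on our vector is the same at $p$ and at $p'$. At one of these two points, $r$ lies in $[\epsilon,1+\epsilon]$. So
$$DF^2(\xi)=c_1D'\bu_1+c_2\bu_2+O(\epsilon_1C),\qquad c_1,c_2\ge0,\quad\max(c_1,c_2)\ge c_0C,$$
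where $\bu_1$ and $\bu_2$ are the vectors $\bu$ of the two steps, and $D'$ is taken at $p'$.

At $p'$ the translation $\psi\,\bn$ has size at most $2\epsilon\|\bn\|$. We choose $\epsilon$ last, so that $F(p')$ and $D'$ are as close as we wish to $F^\circ(p')$ and $DF^\circ$. Then $D'\bu_1$ and $\bu_2$ lie in a compact subset of $\cC$ which does not depend on $N$ or $C$. By convexity, $DF^2(\xi)\in\cC$, provided $\epsilon_1$ was chosen small at the start.
\end{proof}

Lemma~\ref{l.gluing} now gives the dominated splitting and (A1). The orientation of $E^u$ extends to $\cA$ by means of $\cC$, which gives the remaining part of (A2). So $f$ is $u$-admissible, and Proposition~\ref{p.existence} is proved. \qed

\section{Comments and open questions}\label{s.comments}

\subsection{The orbit of the center fibration}
For $k=1$, the iterates of the center fibration of Theorem~\ref{t.incoherent} are given by $h_1+A^jh_2$, $j\in\ZZ$. All are tangent to the same bundle, and their fibers carry pairwise distinct subgroups of $\pi_1(M)$. By \cite[Theorem 1]{BB}, these diffeomorphisms have no invariant uniformly compact center foliation at all. We do not know whether they have some other invariant center foliation. This is the reason for the extra factor in Theorem~\ref{t.noinvariant}.

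\subsection{Recurrence and absolute domination}
Our examples have trapping regions, so they are not transitive. The diffeomorphism of Section~\ref{s.closing} is not absolutely partially hyperbolic either. Its unstable rate on the invariant torus in $U_2$ is $\lambda_2$, while a center direction over $\{a=b=0\}$ is expanded by $\lambda_1\ge\lambda_2$.

\begin{question}
Are there transitive, or absolutely partially hyperbolic, diffeomorphisms with the properties of Theorems~\ref{t.incoherent}--\ref{t.nonunique}?
\end{question}

\subsection{Invariant center foliations}
Theorem~\ref{t.incoherent} shows that the invariance hypothesis in the coherence theorem of \cite{BB} is necessary. It leaves open whether compactness is.

\begin{question}
Is every partially hyperbolic diffeomorphism with an invariant center foliation dynamically coherent?
\end{question}

\end{document}
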